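\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}

\title{Monotone one-dimensional cellular automata\\ are not reliable memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every monotone cellular automaton on $\Z$, over a finite partially ordered alphabet with a least and a greatest element, is shown to be exponentially ergodic under small and sufficiently biased noise. Hence G\'acs's fault-tolerant automaton has no monotone counterpart. We also give a necessary and sufficient condition for such an automaton to have a stable trajectory.
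\end{abstract}

{\bf Keywords:} probabilistic cellular automata; monotonicity; positive rates problem; Toom stability.

{\bf MSC classification:} 60K35, 37B15, 68Q80, 82C22.

\tableofcontents

\section{Introduction}

A cellular automaton is a \emph{reliable memory} if all its sufficiently small random perturbations are non-ergodic. In dimension two, Toom \cite{Toom80} found very simple reliable memories, and they are monotone. In dimension one, the existence of reliable memories is a difficult theorem of G\'acs \cite{Gacs86,Gacs01}, which refuted the positive rates conjecture. His automata are not monotone. The question studied here is whether a one-dimensional reliable memory can be monotone.

For two states, the stability of the constant trajectories is decided by Toom's criterion \cite{Toom80}, and Gray \cite{Gray} proved ergodicity for attractive nearest-neighbour spin systems with positive rates. For a linearly ordered alphabet, Gal'perin \cite{Galperin} characterized the automata which erode every finite island in the least state. G\'acs and T\"orm\"a \cite{GT} characterized those for which this state is stable under noise. These results leave out partially ordered alphabets, which appear as soon as a cell holds two bits. Toom's two-line voting rule \cite{Toom95} is of this kind, and it erodes the islands of both extreme states. Park \cite{Park} showed that this particular rule is ergodic under strongly biased noise. We know of no earlier result covering all monotone rules.

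We answer the question negatively. The main result is Theorem~\ref{thm:main}, in Section~\ref{sec:main}. It says that every monotone rule, whatever its range and its alphabet, is exponentially ergodic under small and sufficiently biased noise. It also extends the criterion of G\'acs and T\"orm\"a to partial orders and to arbitrary trajectories. The proof ends with a finite-size criterion which is recalled in Section~\ref{sec:coupling}. Sections~\ref{sec:voting} and~\ref{sec:strips} apply the theorem to two-line voting and to periodic Boolean networks on strips.

The theorem does not say that \emph{every} positive noise makes a monotone rule ergodic. That stronger statement, the positive rates conjecture for attractive systems, is not proved here.

\subsection{Monotone automata}

Throughout, $S$ is a finite partially ordered set with least element $\bot$ and greatest element $\top$. Some such assumption is needed, since every automaton is monotone for the trivial order. Configurations $u\in S^\Z$ are ordered pointwise. A \emph{monotone automaton} of radius $r\ge1$ is a map
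\[
F(u)(x)=\varphi\bigl(u(x-r),\dots,u(x+r)\bigr),
\]
where $\varphi\colon S^{2r+1}\to S$ is nondecreasing.

We identify a state with the corresponding constant configuration, so that $F$ acts on $S$. Put $N=|S|!$ and
\[
\Per=F^N(S)=\{a\in S: F^N(a)=a\}.
\]
The least element of $\Per$ is $F^N(\bot)$ and the greatest one is $F^N(\top)$. Both are fixed by $F$, because the sequences $F^n(\bot)$ and $F^n(\top)$ are monotone.

Space-time $\Z^2$ carries the supremum distance. The \emph{parents} of $(x,t)$ are the points $(y,t-1)$ with $|y-x|\le r$. A \emph{backward path} goes at each step from a point to one of its parents.

\subsection{Noise and stability}

Let $(X_t)_{t\ge0}$ be a sequence of configurations. A point $(x,t)$ with $t\ge1$ is an \emph{error} if $X_t(x)\ne F(X_{t-1})(x)$. It is an \emph{upward error} if $X_t(x)\not\le F(X_{t-1})(x)$. A random set $E\subset\Z^2$ is \emph{$\eps$-bounded} if $\PP(A\subset E)\le\eps^{|A|}$ for every finite set $A$.

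\begin{definition}
A trajectory $\xi_t=F^t(\xi_0)$ is \emph{stable} if
\[
\lim_{\eps\to0}\ \sup\ \PP\bigl(X_t(x)\ne\xi_t(x)\bigr)=0 .
\]
The supremum is over all $x$ and $t$, and over all processes with $X_0=\xi_0$ whose set of errors is $\eps$-bounded.
\end{definition}

\begin{definition}
The probabilistic automaton $F_{\eps,\delta}$ first applies $F$. It then replaces the state of each cell, independently, by $\top$ with probability $\eps$ and by $\bot$ with probability $\delta$.
\end{definition}

The letters $c$ and $C$ denote positive constants which can change from line to line. They may depend on $F$ and on the noise parameters.

\section{Ergodicity by coupling}\label{sec:coupling}

A probabilistic automaton of radius $r$ can be written as
\[
X_t(x)=\psi\bigl(X_{t-1}(x-r),\dots,X_{t-1}(x+r);\omega_{x,t}\bigr)
\]
with i.i.d.\ variables $\omega_{x,t}$. As in the algorithm of Propp and Wilson \cite{PW}, we use the same variables for all initial configurations. Let $\Delta(t)$ be the probability that $X_t(0)$ is not a constant function of $X_0$. When $\psi$ is monotone,
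\[
\Delta(t)=\PP\bigl(X^\bot_t(0)\ne X^\top_t(0)\bigr),
\]
where the superscript is the initial configuration.

We call the automaton \emph{exponentially ergodic} if it has a representation with $\Delta(t)\le Ce^{-ct}$. It then has a unique invariant measure. On any finite window $W$, the law at time $t$ is within $C|W|e^{-ct}$ of this measure in total variation, whatever $X_0$ is. The following criterion is a version of an argument of Aizenman and Holley \cite{AH}.

\begin{lemma}\label{lem:finite}
If $(2rs+1)\Delta(s)<1$ for some $s\ge1$, the automaton is exponentially ergodic. So is every automaton of radius $r$ whose transition probabilities are close enough to those of the given one.
\end{lemma}

\begin{proof}
Suppose that $X_{t+s}(0)$ depends on $X_0$. Then it depends on $X_t$, and some $X_t(x)$ with $|x|\le rs$ depends on $X_0$. These two events are independent. Hence $\Delta$ is nonincreasing and $\Delta(t+s)\le(2rs+1)\Delta(s)\Delta(t)$, which proves the first claim.

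Given $\eta>0$,  transition probabilities which are close enough to the given ones are at least $1-\eta$ times them. The corresponding automaton can therefore be run by using $\psi$ with probability $1-\eta$ at each point. This increases $\Delta(s)$ by at most $\eta s(2rs+1)$.
\end{proof}

\section{Ergodicity and stability of monotone automata}\label{sec:main}

\subsection{Displacement}

For states $a,a'$ and an interval $I\subset\Z$, let $\langle a,I,a'\rangle$ be the configuration equal to $a$ on $I$ and to $a'$ elsewhere.

\begin{definition}\label{def:displace}
Let $a,a'\in\Per$ be distinct and comparable. We say that $a$ \emph{displaces} $a'$ if there are a positive multiple $T$ of $N$ and finite nonempty intervals $I,J$, with $|J|>|I|$, such that $F^T\langle a,I,a'\rangle=a$ on $J$.

A \emph{descending chain} is a sequence $F^N(\top)=a_0>a_1>\dots>a_k$ in $\Per$, with $k\ge0$, in which $a_i$ displaces $a_{i-1}$ for $1\le i\le k$. It is \emph{complete} if no state smaller than $a_k$ displaces $a_k$. \emph{Ascending chains} start from $F^N(\bot)$ and are defined by reversing the order.
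\end{definition}

Complete chains exist because $S$ is finite.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $F$ be a monotone automaton on $S^\Z$.
\begin{enumerate}[{\rm 1)}]
\item All complete descending chains end at the same state $b^+$, and all complete ascending chains end at the same state $b^-$. Both states are fixed by $F$.
\item There are $\eps_0>0$ and $C_1<\infty$, depending only on $F$, with the following property. For each $\eps\in(0,\eps_0)$ there is $\delta_0>0$ such that, for $0\le\delta<\delta_0$, the automaton $F_{\eps,\delta}$ is exponentially ergodic. Under its invariant measure, each cell is in state $b^+$ with probability at least $1-C_1\eps$. The same holds for $F_{\delta,\eps}$ and $b^-$.
\item $F$ has a stable trajectory if and only if $b^+=b^-$. In that case the constant trajectory $b^+$ is stable, and every stable trajectory is equal to it from some time on.
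\end{enumerate}
\end{thm}

Assertion 2) and Lemma~\ref{lem:finite} answer the question of the introduction.

\begin{cor}
Every monotone automaton on $S^\Z$ is a limit of exponentially ergodic probabilistic automata all of whose transition probabilities are positive. In particular it is not a reliable memory.
\end{cor}

The proof of the theorem uses three tools. The first shows that upward noise lifts the system to the end of a complete descending chain. The other two show that small noise lifts it no higher.

\subsubsection{Tool 1: Growth under one-sided noise}

Errors falling behind a fast front can restore a higher state which would otherwise lag. This mechanism is found in \cite{Park,GT}. We organize it as a downward induction on the alphabet. Equal front speeds are dealt with by observing that a monotone profile can be translated by changing fewer than $|S|$ cells.

\begin{prop}\label{prop:growth}
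Let $b\in\Per$ be displaced by no smaller state. For each $\eps\in(0,1]$, the process $F_{\eps,0}$ started from $\bot$ satisfies
\[
\PP\bigl(X^\bot_t(0)\not\ge b\bigr)\le Ce^{-ct}.
\]
\end{prop}

\begin{proof}
Let $G=F^N$, which has radius $R=rN$. For $a\in\Per$ with $a\le b$, consider the following process $Z$ on the alphabet $[a,b]=\{s:a\le s\le b\}$. Each step applies $G$, and then \emph{resets} each cell to $b$, independently with probability $\eps$. Put
\[
q_a(n)=\PP\bigl(Z_n(0)\ne b\mid Z_0=a\bigr).
\]
The configuration $b$ is absorbing, so $q_a$ is the function $\Delta$ of this process.

It suffices to show that each $q_a$ decays exponentially. Indeed, take $a=F^N(\bot)$. Then $X^\bot_s\ge a$ for $s\ge N$, and $X^\bot_{s+nN}$ stochastically dominates $Z_n$ started from $a$.

We have $q_b=0$. Fix $a<b$ in $\Per$, and assume by induction that $q_{a'}$ decays exponentially for all $a'\in\Per$ with $a<a'\le b$.

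\smallskip\noindent\emph{Step 1: the deterministic fronts.}
Let
\[
u_n=G^n\langle b,(-\infty,0],a\rangle,\qquad \tilde u_n=G^n\langle b,[0,\infty),a\rangle .
\]
Since $G$ is monotone and commutes with translations, $u_n(x)$ is nonincreasing in $x$ and $\tilde u_n(x)$ is nondecreasing in $x$. Define
\[
\beta_n=\max\{x:u_n(x)\ne a\},\qquad \alpha_n=\min\{x:\tilde u_n(x)\ne a\}.
\]
Both lie in $[-Rn,Rn]$. If $m>2Rn$, no interval of radius $Rn$ contains both $0$ and $m$. Hence $G^n\langle a,[1,m-1],b\rangle=a$ on $[\beta_n+1,m-1+\alpha_n]$. As $a$ does not displace $b$,
\begin{equation}\label{eq:edges}
\alpha_n\le\beta_n .
\end{equation}

For $n\ge1$, put $y=\beta_n-R$ and $a'=G(u_{n-1}(y))\in\Per$. We have $u_{n-1}\le u_{n-1}(y)$ on $[y,\infty)$, whence $a<u_n(\beta_n)\le a'\le b$. We also have $u_{n-1}\ge u_{n-1}(y)$ on $(-\infty,y]$, whence
\begin{equation}\label{eq:fan}
u_n\ge a'\quad\text{on }(-\infty,\beta_n-2R].
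\end{equation}
The state $a'$ may depend on $n$, but the induction hypothesis always applies to it.

\smallskip\noindent\emph{Step 2: the noise accelerates the fronts.}
Start $Z$ from $u_0$. We define integers $K_n$ such that $Z_n\ge u_n(\cdot-K_n)$, beginning with $K_0=0$. The configurations $u_{n+1}(\cdot-K_n)$ and $u_{n+1}(\cdot-K_n-1)$ differ at fewer than $|S|$ cells, because $u_{n+1}$ is nonincreasing. If all these cells are reset at time $n+1$, put $K_{n+1}=K_n+1$. Otherwise put $K_{n+1}=K_n$.

Then $K_n$ dominates a binomial variable with parameters $n$ and $\eps^{|S|}$. With $\kappa=\eps^{|S|}/8$, Chernoff's bound gives $\PP(K_n<4\kappa n)\le e^{-\kappa n}$.

Suppose that $\kappa n\ge2R$, and let $m=\lfloor\kappa n/R\rfloor$ and $x\le\beta_n+2\kappa n$. On the event $K_n\ge4\kappa n$, inequality \eqref{eq:fan} shows that $Z_n\ge a'$ on $[x-Rm,x+Rm]$. Therefore
\begin{equation}\label{eq:front}
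\PP\bigl(Z_{n+m}(x)\ne b\bigr)\le e^{-\kappa n}+q_{a'}(m)\le Ce^{-cn}.
\end{equation}
By reflection, the bound $Ce^{-cn}$ also holds for $x\ge\alpha_n-2\kappa n$ when $Z_0=\tilde u_0$.

\smallskip\noindent\emph{Step 3: long intervals grow.}
Start $Z$ from $\langle b,[0,\ell],a\rangle$ with $\ell$ large. Take $n=\lfloor\ell/(4R)\rfloor$ and $m$ as above, so that $2R(n+m)\le\ell$. On each interval of radius $R(n+m)$, the initial configuration agrees with $\tilde u_0$ or with $u_0(\cdot-\ell)$. By \eqref{eq:front} and a union bound, with probability at least $1-e^{-c\ell}$,
\[
Z_{n+m}=b\quad\text{on }[\alpha_n-2\kappa n,\ \ell+\beta_n+2\kappa n].
\]
This interval lies in $[-\ell,2\ell]$. By \eqref{eq:edges}, it contains an integer interval of length $\lceil\lambda\ell\rceil$, where $\lambda=1+\kappa/(2R)$.

\smallskip\noindent\emph{Step 4: conclusion.}
Iterate Step 3 from $I_0=[0,\ell_0]$ at time $\tau_0=1$, with $\ell_0$ large. We get deterministic intervals $I_j\subset[-C\ell_j,C\ell_j]$, whose lengths satisfy $\ell_{j+1}=\lceil\lambda\ell_j\rceil$, and deterministic times $\tau_j\le C\ell_j$.

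Let $A_0$ be the event that all of $I_0$ is reset at time $1$. Let $A_{j+1}$ be the event that the process restarted from $\langle b,I_j,a\rangle$ at time $\tau_j$ equals $b$ on $I_{j+1}$ at time $\tau_{j+1}$. These events are independent, and $\PP(A_{j+1})\ge1-e^{-c\ell_j}$. Hence $p=\PP(\bigcap_jA_j)>0$. The event $A_0\cap\dots\cap A_j$ implies that $Z_{\tau_j}=b$ on $I_j$, and it involves only resets of cells in $[-C\ell_j,C\ell_j]$.

Now let $Z_0=a$. Since $\ell_{2j}\ge c\ell_j^2$, we can choose at least $c\ell_j$ points $y\in-I_{2j}$ so far apart that the translates of $A_0\cap\dots\cap A_j$ by these points are independent. With probability at least $1-(1-p)^{c\ell_j}$, one of these translates occurs. Take the first such $y$. If the translates by $y$ of $A_{j+1},\dots,A_{2j}$ also occur, then $Z_{\tau_{2j}}(0)=b$. These last events involve only times after $\tau_j$. Thus
\[
q_a(\tau_{2j})\le(1-p)^{c\ell_j}+\sum_{i\ge j}e^{-c\ell_i},\qquad\text{while}\qquad\tau_{2j}\le C\ell_j^2 .
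\]
Lemma~\ref{lem:finite} applies for large $j$, and completes the induction.
\end{proof}

\subsubsection{Tool 2: Corridors}

Suppose that $a<a'$ and that $a$ displaces $a'$. The bound $X\le a$ then propagates along any curve whose slope is close to a certain value, as long as $X\le a'$ near the curve.

Call $\gamma\colon[s,t]\to\R$ a \emph{$(v,\eta)$-curve} if $\tau\mapsto\gamma(\tau)-v\tau$ is $\eta$-Lipschitz. Its \emph{corridor} of width $w$ is
\[
\{(x,\tau)\in\Z^2: s\le\tau\le t,\ |x-\gamma(\tau)|\le w\}.
\]

\begin{lemma}\label{lem:corridor}
Let $a<a'$, with $a$ displacing $a'$. There are $v\in\R$, $\eta\in(0,1]$ and an integer $w\ge1$ with the following property. Let $s\le t$ be nonnegative integers, with $s$ a multiple of $N$. Let $\gamma$ be a $(v,\eta)$-curve on $[s,t]$ with $\gamma(t)=x_0\in\Z$. Suppose that, in its corridor of width $w$,
\begin{enumerate}[{\rm (a)}]
\item there is no upward error;
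\item $X_\tau(x)\le F^\tau(a')$ at every point $(x,\tau)$;
\item $X_s(x)\le a$ at every point $(x,s)$.
\end{enumerate}
Then $X_t(x_0)\le F^t(a)$.
\end{lemma}

\begin{proof}
Take $I$ and $J$ from Definition~\ref{def:displace}. An interval $I'$ with $|I'|\ge|I|$ is a union of translates of $I$. By monotonicity, the image of $\langle a,I',a'\rangle$ equals $a$ on the union of the same translates of $J$, and it is at most $a'$ everywhere. Applying this twice, we find a multiple $T$ of $N$ and an integer $p$ such that, for all large $\ell$,
\begin{equation}\label{eq:expand}
F^T\langle a,[-\ell,\ell],a'\rangle=a\quad\text{on }[p-\ell-1,\ p+\ell+1].
\end{equation}
Fix such an $\ell\ge rT+|p|+2$, and put $v=p/T$, $\eta=1/T$ and $w=2\ell$.

Let $y_j=\lfloor\gamma(s+jT)\rfloor$, so that $|y_{j+1}-y_j-p|\le1$. We claim that $X_{s+jT}\le a$ on $[y_j-\ell,y_j+\ell]$ whenever $s+jT\le t$. For $j=0$ this is (c). Backward paths of at most $T$ steps from $[y_{j+1}-\ell,y_{j+1}+\ell]$ at time $s+(j+1)T$ stay in the corridor. So the induction step follows from (a), (b) and \eqref{eq:expand}.

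For the last such $j$, backward paths from $(x_0,t)$ stay in the corridor until time $s+jT$, and are then in $[y_j-\ell,y_j+\ell]$. Hence $X_t(x_0)\le F^{t-s-jT}(a)=F^t(a)$.
\end{proof}

\subsubsection{Tool 3: Sparse errors and detours}

We sort the errors by scale, following G\'acs \cite{Gacs86} and Durand, Romashchenko and Shen \cite{DRS}. We then steer a corridor around them one scale at a time. Detours of this kind are used for bootstrap percolation in \cite{BBMS}.

Fix a descending chain $a_0>\dots>a_k$. Let $(v_i,\eta_i,w_i)$ be given by Lemma~\ref{lem:corridor} for the pair $a_i<a_{i-1}$. Choose an integer $M\ge 10rN$ which is at least as large as all the numbers $w_i$ and $20(|v_i|+2)^2/\eta_i$. For $n\ge0$ and $0\le i\le k$, put
\[
d_n=4\Lambda^{n^2},\qquad D_n=\Lambda^{(n+1)^2},\qquad\rho_{i,n}=\bigl(M(n+1)^2\bigr)^{i+1}d_n .
\]
Here the integer $\Lambda$ is so large that, for all $i$ and $n$,
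\begin{equation}\label{eq:scales}
D_n>10\rho_{k,n},\qquad\rho_{i,n+1}\ge10M\rho_{i,n}.
\end{equation}

For $E\subset\Z^2$, let $E_0=E$ and
\[
E_{n+1}=\{z\in E_n:\ d_n<|z-z'|\le D_n\text{ for some }z'\in E_n\}.
\]
The points of $E_n\setminus E_{n+1}$ are said to have \emph{rank} $n$. They split into \emph{clusters} of diameter at most $d_n$, at distance more than $D_n$ from one another. Let $B_i$ be the set of points of $\Z^2$ which, for some $n$, are within distance $\rho_{i,n}$ of a point of rank $n$.

A function of $t$ is called \emph{negligible} if it is $O(t^{-m})$ for every $m$.

\begin{lemma}\label{lem:sparse}
There are $\eps_1>0$ and $C_2<\infty$ such that the following holds when $E$ is $\eps$-bounded and $\eps\le\eps_1$.
\begin{enumerate}[{\rm (a)}]
\item Almost surely every point of $E$ has a rank, and $\PP(z\in B_k)\le C_2\eps$ for every $z$.
\item The probability that some backward path of $t$ steps from $z$ lies in $B_k$ is at most $\theta(t)$, where $\theta$ is negligible and does not depend on $z$.
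\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in E_n$, unfolding the definition gives a binary tree with $2^n$ leaves in $E$. These leaves are within distance $\sum_{m<n}D_m\le d_n/2$ of $z$, and it follows by induction that they are distinct. The number $T_n$ of possible trees with root $z$ satisfies $T_0=1$ and $T_{n+1}\le(2D_n+1)^2T_n^2$. Since $\sum2^{-n}\log D_n<\infty$, there is $C_0$, independent of $\eps$, with
\[
\PP(z\in E_n)\le(C_0\eps)^{2^n}.
\]
Take $\eps_1=1/(2C_0)$ and write $\rho_n=\rho_{k,n}$. Then $\PP(z\in B_k)\le\sum_n(2\rho_n+1)^2(C_0\eps)^{2^n}$, and (a) follows.

Call the $\rho_n$-neighbourhood of a cluster of rank $n$ a \emph{blob} of rank $n$. We claim that a backward path covered by blobs of ranks at most $n$ has diameter at most $4\rho_n$. By induction, with $\rho_{-1}=0$, its pieces outside the blobs of rank $n$ have diameter at most $4\rho_{n-1}$. By \eqref{eq:scales}, it therefore meets at most one blob of rank $n$. Its diameter is then at most $2\rho_n+d_n+2(4\rho_{n-1}+r)\le4\rho_n$, as claimed.

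For large $t$, let $n$ be the largest integer with $4\rho_n<t$, so that $n\ge c\sqrt{\log t}$. A path as in (b) meets a blob of some rank $m>n$ within its first $4\rho_n+1$ steps. Then $E_m$ has a point within distance $2\rho_m$ of $z$. The probability of this is at most $\sum_{m>n}(4\rho_m+1)^2\,2^{-2^m}$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:detour}
Let $1\le i\le k$ and $z=(x_0,t)\notin B_i$, with $t\ge0$. There is a $(v_i,\eta_i)$-curve $\gamma$ on $[0,t]$, with $\gamma(t)=x_0$, whose corridor of width $w_i$ avoids $B_{i-1}$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_i$, $V=|v_i|+2$ and $\rho_n=\rho_{i-1,n}$. We identify a curve with the set of points $(\gamma(\tau),\tau)$. Start from the segment of slope $v_i$ ending at $z$. If $\rho_n\ge Vt$, this segment is at distance more than $2\rho_n$ from all points of rank $n$, because $z\notin B_i$.

We treat the finitely many other ranks in decreasing order. At rank $n$ we change the slope by at most $\eta/(2(n+1)^2)$. These numbers sum to less than $\eta$, so all our curves are $(v_i,\eta)$-curves, with slopes at most $V-1$ in absolute value.

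Suppose that a cluster of rank $n$ is within distance $2\rho_n$ of a point $(\gamma(\tau_0),\tau_0)$ of the current curve. The whole cluster is then within $3\rho_n$ of this point. For each such cluster, choose one $\tau_0$ and add to $\gamma$ the tent function
\[
\Bigl(6V\rho_n-\frac{\eta\,|\tau-\tau_0|}{2(n+1)^2}\Bigr)_+ .
\]
At times with $|\tau-\tau_0|\le5\rho_n$, the new curve lies more than $5\rho_n$ to the right of the old value $\gamma(\tau_0)$. At the other times, it is more than $2\rho_n$ away from the cluster in the time coordinate. Thus the new curve is at distance more than $2\rho_n$ from the cluster.

On the support of the tent, the old and the new curve both stay within
\[
20V^2(n+1)^2\rho_n/\eta\le\rho_{i,n}
\]
of the cluster. Since $z\notin B_i$, the tent vanishes at time $t$. By \eqref{eq:scales}, the tents of different clusters of rank $n$ have disjoint supports, and no tent brings the curve within $2\rho_n$ of another cluster of that rank. So after this stage the curve is at distance more than $2\rho_n$ from all points of rank $n$.

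The later stages move the curve by at most $6V\sum_{m<n}\rho_m\le\rho_n/2$. As $w_i\le\rho_n/2$, the final corridor is at distance more than $\rho_n$ from the points of rank $n$, for every $n$.
\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $E$ contains the upward errors of $(X_t)$, that every point of $E$ has a rank, and that $X_0\le a_k$. Then $X_t(x)\le F^t(a_i)$ for $0\le i\le k$ and all $(x,t)\notin B_i$ with $t\ge0$.
\end{prop}

\begin{proof}
If $(x,t)\notin B_0$, there is no upward error within distance $rN$ of $(x,t)$. Hence $X_t(x)\le F^N(\top)=a_0$ when $t\ge N$, and $X_t(x)\le F^t(a_0)=a_0$ when $t<N$.

For $i\ge1$, apply Lemma~\ref{lem:corridor}, with $s=0$, to the curve of Lemma~\ref{lem:detour}. Condition (a) holds because $E\subset B_{i-1}$, condition (b) is the induction hypothesis, and condition (c) holds because $a_k\le a_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

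Reversing the order exchanges $b^+$ and $b^-$. In 1) and 2) it is therefore enough to treat $b^+$.

\subsubsection*{Proof of 1)}

Let $b$ be the end of a complete descending chain, and let $b'$ be the end of any descending chain. Run $F_{\eps,0}$ from $\bot$, with $\eps>0$ small. By Lemma~\ref{lem:sparse} and Proposition~\ref{prop:stable}, we have $X_t(0)\le F^t(b')$ with probability at least $1/2$. By Proposition~\ref{prop:growth}, we have $X_t(0)\ge b$ with probability tending to $1$. Hence $b\le F^t(b')$ for all large $t$.

Taking for $t$ a multiple of $N$ gives $b\le b'$, so all complete chains have the same end. Taking $b'=b$ and $t\equiv1\pmod N$ gives $b\le F(b)$. Then $b\le F(b)\le\dots\le F^N(b)=b$, so $F(b)=b$.

\subsubsection*{Proof of 2)}

Fix a complete descending chain $a_0>\dots>a_k=b$, and let $0<\eps<\eps_0=\min(\eps_1,1/2)$. Let $U$ and $U'$ be independent Bernoulli subsets of $\Z^2$, with densities $\eps$ and $\delta/(1-\eps)$. We realize $F_{\eps,\delta}$ by writing $\top$ at the points of $U$ and $\bot$ at the points of $U'\setminus U$. The sets $B_i$ are built from $E=U$.

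\smallskip\noindent\emph{Step 1: a reference process.}
Let $Y^{(s)}$ be the process started from $b$ at time $s$, which uses $U$ and ignores $U'$. Since $F(b)=b$, we have $Y^{(s)}\ge b$, and $Y^{(s)}$ increases as $s\to-\infty$. The limit $Y$ is stationary and obeys the same rule. By Proposition~\ref{prop:stable}, with the time origin moved to $s$, we have $Y=b$ outside $B_k$.

If $Y_t(0)\ne Y^{(0)}_t(0)$, the two processes differ along a backward path which reaches time $0$. On this path $Y\ne b$, so the path lies in $B_k$. Thus
\begin{equation}\label{eq:finitary}
\PP\bigl(Y_t(0)\ne Y^{(0)}_t(0)\bigr)\le\theta(t).
\end{equation}

\smallskip\noindent\emph{Step 2: coalescence from below.}
Let $X^Y$ be the process $F_{\eps,\delta}$ started from $Y_0$ at time $0$, so that $X^\bot\le X^Y\le Y$. Put
\[
q_\delta(t)=\PP\bigl(X^\bot_t(0)\ne X^Y_t(0)\bigr).
\]
When $\delta=0$ we have $X^Y=Y$. If in addition $X^\bot_s\ge b$ on $[-rt,rt]$, where $s=\lfloor t/2\rfloor$, then $X_t^\bot(0)\ge Y^{(s)}_t(0)$. So $q_0$ is negligible, by Proposition~\ref{prop:growth} and \eqref{eq:finitary}. For general $\delta$,
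\begin{equation}\label{eq:continuity}
q_\delta(t)\le q_0(t)+2\delta t(2rt+1).
\end{equation}

Suppose that $X^\bot$ and $X^Y$ differ at $(0,3t)$. Then they differ at some $(x,t)$ with $|x|\le2rt$, an event which involves only the noise up to time $t$. Moreover, the processes restarted at time $2t$ from $\bot$ and from $Y_{2t}$ differ at $(0,3t)$.

By \eqref{eq:finitary}, outside an event of probability at most $(2rt+1)\theta(t)$, we may replace $Y_{2t}$ by $Y^{(t)}_{2t}$ in this second event. It then involves only the noise after time $t$. Its probability is at most $q_\delta(t)$, because $Y^{(t)}\le Y$. Therefore
\[
q_\delta(3t)\le5rt\bigl(q_\delta(t)^2+\theta(t)\bigr).
\]
In terms of $g(t)=30rt\,q_\delta(t)$, this reads
\[
g(3t)\le\tfrac12g(t)^2+450r^2t^2\theta(t).
\]
Choose $t_*$ such that $30rt_*q_0(t_*)<1$, and such that $450r^2t^2\theta(t)\le1/2$ for all $t\ge t_*$. By \eqref{eq:continuity}, there is $\delta_0>0$ such that $g(t_*)\le1$ for $\delta<\delta_0$. Put $t_j=3^jt_*$. Then $g(t_j)\le1$ for all $j$, and $g(t_{j+1})\le g(t_j)/2+o(1)$. Hence
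\begin{equation}\label{eq:below}
t_j\,q_\delta(t_j)\to0 .
\end{equation}

\smallskip\noindent\emph{Step 3: descent from above.}
Here we use $\delta>0$; the value $\delta=0$ is discussed at the end. We show by induction on $i$ that
\begin{equation}\label{eq:descent}
\PP\bigl((x,t)\notin B_i,\ X^\top_t(x)\not\le F^t(a_i)\bigr)\le Ce^{-ct}.
\end{equation}
For $i=0$ the event is empty once $t\ge N$. Let $i\ge1$ and $(x,t)\notin B_i$. Lemma~\ref{lem:detour} gives a corridor which avoids $B_{i-1}$, and hence avoids $U$. We choose it as a function of $U$ alone.

The corridor lies in a deterministic set of at most $Ct^2$ points. By the induction hypothesis and a union bound, condition (b) of Lemma~\ref{lem:corridor} holds in it at all times of $[t/2,t]$, outside an event of exponentially small probability.

Given $U$, the sections of the corridor at different times are contained in $U'$ independently, each with probability at least $\delta^{2w_i+1}$. Outside another event of exponentially small probability, this happens at some time $s\in[t/2,t]$ which is a multiple of $N$. On that section $X^\top_s=\bot$. Lemma~\ref{lem:corridor}, applied on $[s,t]$, now gives \eqref{eq:descent}.

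If $X^\top\not\le Y$ at a point of positive time, this point is in neither $U$ nor $U'$, and $X^\top\not\le Y$ at one of its parents. So $X^\top_t(0)\not\le Y_t(0)$ produces a backward path along which $X^\top\not\le b$. By \eqref{eq:descent}, its first $\lfloor t/2\rfloor$ steps lie in $B_k$, outside an event of exponentially small probability. By Lemma~\ref{lem:sparse}(b), the function
\[
h(t)=\PP\bigl(X^\top_t(0)\not\le Y_t(0)\bigr)
\]
is negligible.

\smallskip\noindent\emph{Step 4: conclusion.}
Suppose that $X_t^\top\le Y_t$ on $[-rt,rt]$. Then $X^\bot_{2t}(0)$ and $X^\top_{2t}(0)$ both lie between the values of the processes restarted at time $t$ from $\bot$ and from $Y_t$. Hence
\[
\Delta(2t)\le q_\delta(t)+(2rt+1)h(t).
\]
By \eqref{eq:below}, $t_j\Delta(2t_j)\to0$, and Lemma~\ref{lem:finite} gives exponential ergodicity.

Under the invariant measure, a cell fails to be $\le b$ with probability at most $C_2\eps$, by \eqref{eq:descent} and Lemma~\ref{lem:sparse}(a). For any $t$, it fails to be $\ge b$ with probability at most
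\[
\PP\bigl(X^\bot_t(0)\not\ge b\bigr)\le Ce^{-ct}+2\delta t(2rt+1),
\]
where the constants are those of Proposition~\ref{prop:growth}. This is at most $\eps$ if we take $t$ large and then decrease $\delta_0$. So $C_1=C_2+1$ works.

\smallskip\noindent\emph{The endpoint $\delta=0$.}
Steps 1--4 prove 2) for $0<\delta<\delta_0$, which is the only range used in this paper. The positivity of $\delta$ is needed only for $i\ge1$ in \eqref{eq:descent}. So the endpoint $\delta=0$ is covered when the chain has length $k=0$, and it is to be included in 2) in that case only. When $k\ge1$, nothing pushes the process from $\top$ below $a_0$ without downward noise.

\subsubsection*{Proof of 3)}

Let $(\xi_t)$ be stable. The errors of $F_{\eps,\delta}$ are $(\eps+\delta)$-bounded. Take $\eps$ small, and then $\delta>0$ small. The process $F_{\eps,\delta}$ started from $\xi_0$ satisfies $\PP(X_t(x)=\xi_t(x))>1/2$ for all $x$ and $t$. By 2), it also satisfies $\PP(X_t(x)=b^+)>1/2$ for all $x$, once $t$ is large. Hence $\xi_t=b^+$ for all large $t$. In the same way $\xi_t=b^-$ for all large $t$, and so $b^+=b^-$.

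Conversely, suppose that $b^+=b^-=b$. Consider a process started from $b$ whose set of errors is $\eps$-bounded, with $\eps$ small. Lemma~\ref{lem:sparse}(a) and Proposition~\ref{prop:stable} give $\PP(X_t(x)\not\le b)=O(\eps)$, uniformly in $x$, $t$ and the process. Applied to an ascending chain, they give $\PP(X_t(x)\not\ge b)=O(\eps)$. So the constant trajectory $b$ is stable. \qed

\section{Two-line voting}\label{sec:voting}

Say that $F$ \emph{erodes islands in} a fixed state $a$ if every configuration which differs from $a$ at finitely many cells becomes $a$ in finite time. In that case no state displaces $a$, since a long interval of a displacing state would grow for ever.

In Toom's two-line voting \cite{Toom95}, the alphabet is $\{0,1\}^2$ with the product order, and
\begin{align*}
u_1'(x)&=\operatorname{Maj}\bigl(u_1(x-2),\,u_1(x-1),\,u_2(x)\bigr),\\
u_2'(x)&=\operatorname{Maj}\bigl(u_2(x+2),\,u_2(x+1),\,u_1(x)\bigr).
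\end{align*}
This rule erodes islands in $\bot$ and in $\top$. The next proposition extends Park's conclusion \cite{Park} to all monotone rules with this property.

\begin{prop}
Let $|S|\ge2$, and suppose that the monotone automaton $F$ erodes islands in both $\bot$ and $\top$. Then $F$ has no stable trajectory. Moreover, for every $\eps\in(0,1)$, the automata $F_{\eps,\delta}$ and $F_{\delta,\eps}$ are exponentially ergodic when $\delta$ is small enough.
\end{prop}

\begin{proof}
Here $b^+=\top$ and $b^-=\bot$, so the first claim follows from Theorem~\ref{thm:main}. By Proposition~\ref{prop:growth} with $b=\top$, the automaton $F_{\eps,0}$ is exponentially ergodic, and Lemma~\ref{lem:finite} extends this to small $\delta$. The case of $F_{\delta,\eps}$ is symmetric.
\end{proof}

\section{Periodic networks on strips}\label{sec:strips}

Let $W$ be a finite set. A \emph{periodic monotone network} on $\Z\times W$ holds one bit at each site. At each step, every bit is updated by a nondecreasing Boolean function of the bits within a bounded distance. These functions may depend on the site and on the time, periodically along $\Z$ and in time. Toom's north-east-centre rule on a cylinder of any circumference is an example. Errors and stability are defined bit by bit, as in the introduction.

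\begin{prop}
Any two stable trajectories of a periodic monotone network are equal from some time on.
\end{prop}

\begin{proof}
Group one spatial period of $m$ bits into a cell, and one time period into a step. This gives a monotone automaton $F$ on the alphabet $\{0,1\}^m$.

A process whose set of $F$-errors is $\eps$-bounded can be filled in to a process of the network, with errors only at the ends of the time periods. A set $A$ of bits meets at least $|A|/m$ cells, so the set of bit errors is $\eps^{1/m}$-bounded. A stable trajectory of the network therefore gives a stable trajectory of $F$. By Theorem~\ref{thm:main}, two such trajectories coincide at the end of some period, and hence at all later times.
\end{proof}

\end{document}
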